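# A converse to the Futorny–Schwarz theorem on the noncommutative Noether problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite group $G$ act linearly on an $n$-dimensional space $V$ over a field $k$ of characteristic zero. Futorny and Schwarz proved that if $V/G$ is rational, then the invariants of the Weyl skew field $F_n$ are isomorphic to $F_n$. We prove three converses. If $k\supseteq\overline{\mathbb Q}$, an isomorphism $F_n^G\cong F_n$ forces $V/G\times\mathbb A^n$ to be rational, so the stable forms of the two problems are equivalent. Over any $k$, it forces $V/G$ to be universally $R$-trivial. For regular representations of abelian groups over $\mathbb Q$, the two problems are equivalent without stabilization.

## 1. Introduction

Throughout, $k$ has characteristic zero, and varieties are geometrically integral of positive dimension. Let $A_n(k)$ be the Weyl algebra and $F_n(k)$ its skew field of fractions. For a faithful $n$-dimensional representation $V$ of a finite group $G$ over $k$, consider three statements.

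* **CNP$(V)$**, the classical Noether problem: $V/G$ is $k$-rational.
* **NNP$(V)$**, the noncommutative problem of Alev and Dumas [AD]: $F_n(k)^G\cong F_n(k)$ as $k$-algebras.
* **PNP$(V)$**, the Poisson problem: $k(V\oplus V^*)^G\cong k(V\oplus V^*)$ as Poisson $k$-algebras.

### Previous results

Futorny and Schwarz [FS] proved that CNP implies NNP. Schwarz proved Poisson, nonlinear, stable and positive characteristic versions of this implication [S1, S2].

The best result I know in the other direction is due to Tikaradze [Ti]. If $G\subset GL_n(\mathbb Z)$ satisfies NNP over $\mathbb C$, then $\overline{\mathbb F}_p(x_1,\dots,x_n)^G$ is stably rational for all large primes $p$. He deduced that NNP fails for Saltman's groups. His argument does not give stable rationality in characteristic zero, because it does not bound the degrees of the birational maps as $p$ varies. It gives no obstruction for abelian groups. The equivalence of NNP and CNP is recorded as open in [S2].

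### New results

**Theorem 1.** *Suppose $k\supseteq\overline{\mathbb Q}$, and let $G$ act trivially on $k^m$ for all $m$. Then*
$$\mathrm{CNP}(V)\ \Longrightarrow\ \mathrm{NNP}(V)\ \Longrightarrow\ \mathrm{PNP}(V)\ \Longrightarrow\ \mathrm{CNP}(V\oplus k^n).$$
*Consequently the following are equivalent:*

1. *$V/G$ is stably rational;*
2. *NNP$(V\oplus k^m)$ holds for some $m$;*
3. *NNP holds for some faithful representation of $G$.*

The first arrow is the theorem of [FS], and the third is standard. The second is new. It is a special case of a theorem on arbitrary varieties. Write $\mathcal F(X)$ for the skew field of fractions of the ring of differential operators on $k(X)$. Write $\mathcal P(X)$ for the Poisson field $k(T^*X)$.

**Theorem 2.** *Let $X,Y$ be $k$-varieties with $\mathcal F(X)\cong\mathcal F(Y)$ as $k$-algebras. Then $X$ and $Y$ have the same dimension $n$. Let $\Omega\supseteq k$ be an algebraically closed field or an ultraproduct of finite fields. Then*
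$$\mathcal P(X_\Omega)\cong\mathcal P(Y_\Omega)$$
*as Poisson $\Omega$-algebras. In particular, $X\times\mathbb A^n$ and $Y\times\mathbb A^n$ are birational over $\Omega$.*

Thus, over an algebraically closed field, $X$ and $Y$ are stably birational if and only if $\mathcal F(X\times\mathbb A^a)\cong\mathcal F(Y\times\mathbb A^b)$ for some $a,b$.

The next result needs no extension of the ground field, and its proof does not use reduction modulo $p$. For $X$ projective and $K\supseteq k$, *$R$-equivalence* on $X(K)$ is the equivalence relation generated by $f(0)\sim f(\infty)$ for $K$-morphisms $f:\mathbb P^1_K\to X_K$.

**Theorem 3.** *Let $X$ be a smooth projective $k$-variety of dimension $n$ with $\mathcal F(X)\cong F_n(k)$. Then $X$ is universally $R$-trivial: for every field $K\supseteq k$, the set $X(K)$ is a single $R$-equivalence class. In particular, if NNP$(V)$ holds, this applies to every smooth projective model of $V/G$.*

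Combining Theorems 2 and 3 gives an exact converse for abelian groups. Let $k(G)$ be the field of invariants of the regular representation, and let $\zeta_e$ be a primitive $e$-th root of unity.

**Theorem 4.** *Let $G$ be abelian of exponent $e=\prod_\ell e_\ell$, where $e_\ell$ is a power of the prime $\ell$. Assume one of the following:*

* *(a) $k(\zeta_e)/k$ is cyclic;*
* *(b) $\operatorname{Gal}(k(\zeta_e)/k)=\prod_\ell\operatorname{Gal}(k(\zeta_{e_\ell})/k)$.*

*If NNP holds for some faithful representation of $G$ over $k$, then $k(G)$ is rational. Hence NNP and CNP are equivalent for the regular representation.*

Condition (b) holds for every $G$ when $k=\mathbb Q$. It holds for every $k$ when $|G|$ is a prime power.

**Corollary 5.**

1. *Let the cyclic group $C_m$ permute $m$ variables cyclically. Then $F_m(\mathbb Q)^{C_m}\cong F_m(\mathbb Q)$ if and only if, for some $a\ge0$, the integer $m$ divides*
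$$2^2\cdot3^a\cdot5^2\cdot7^2\cdot11\cdot13\cdot17\cdot19\cdot23\cdot29\cdot31\cdot37\cdot41\cdot43\cdot61\cdot67\cdot71 .$$
2. *NNP holds for all fields $k$ of characteristic zero and all finite $G\subset GL_n(k)$ if and only if $n\le3$.*

I do not decide whether NNP$(V)$ always implies CNP$(V)$. By Theorem 1, a complex counterexample, as asked for in [FS], would be a linear quotient that is stably rational but not rational. I also leave open whether Theorem 1 holds over every field of characteristic zero.

### Methods and credit

Passing to centres modulo $p$ is the method of Premet [Pr] and Tikaradze [Ti]. Ultraproducts and the bracket obtained modulo $p^2$ come from the work of Tsuchimoto [Ts] and Belov-Kanel–Kontsevich [BK] on polynomial endomorphisms of $A_n$. In that setting the degree bound is immediate.

The new ingredient in Theorem 2 is a degree bound for fractions that is independent of $p$ (Proposition 3.1). It is similar in spirit to Bitoun's bounds for $p$-supports of holonomic modules [Bi]. Theorem 3 rests on a skew field version (Lemma 5.1) of the specialization of $R$-equivalence; see [Ko] for the commutative theory.

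## 2. Preliminaries

Let $K=k(X)$, with transcendence basis $x_1,\dots,x_n$, and put $\partial_j=\partial/\partial x_j$. The ring of differential operators on $K$ is the Noetherian domain
$$D(K)=\bigoplus_\alpha K\partial^\alpha=\bigoplus_\alpha\partial^\alpha K$$
[MR, Ch. 15]. We have $\mathcal F(X)=\operatorname{Frac}D(K)$ and $\mathcal F(\mathbb A^n)=F_n(k)$. Also $\mathcal P(X)=K(\xi_1,\dots,\xi_n)$, with $\{\xi_j,f\}=\partial_j(f)$ and $\{f,g\}=\{\xi_i,\xi_j\}=0$ for $f,g\in K$.

If $k\subset K_0\subset K$ and $K/K_0$ is finite, then derivations extend uniquely, so $D(K_0)\subset D(K)$.

**Lemma 2.1.**

1. *Every element of $\operatorname{Frac}D(K)$ has the form $b^{-1}a$ with $b\in D(K_0)$ and $a\in D(K)$.*
2. *Every $u\in\mathcal F(X)$ satisfies a relation $\sum_l a_lu^l=0$, where the $a_l\in A_n(k)=k\langle x_j,\partial_j\rangle$ are not all zero.*
3. *$F_n(k)^G=\mathcal F(V/G)$ and $k(V\oplus V^*)^G=\mathcal P(V/G)$.*

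*Proof.* (1) $D(K)$ is a free left module of finite rank over the Ore domain $D(K_0)$. So the powers of a nonzero $c\in D(K)$ are left linearly dependent over $D(K_0)$. After cancelling a power of $c$, the relation has nonzero constant term. Hence $c'c=b$ for some $c'\in D(K)$ and some nonzero $b\in D(K_0)$. Then $c^{-1}a=b^{-1}c'a$.

(2) Take $K_0=k(x_1,\dots,x_n)$. By (1), $\mathcal F(X)$ has finite left dimension over $F_n(k)$. Take a linear relation among the powers of $u$ and clear denominators on the left.

(3) Take $K=k(V)$ and $K_0=K^G$, and choose the $x_j$ in $K_0$. The $\partial_j$ and $\xi_j$ are then $G$-invariant. This gives the second equality and $D(K)^G=D(K_0)$. If the element $b^{-1}a$ in (1) is invariant, so is $a$. This gives the first equality. ∎

Part (3) recovers the implication CNP $\Rightarrow$ NNP of [FS].

**Lemma 2.2.** *An isomorphism $\phi:\mathcal F(Y)\to\mathcal F(X)$ descends to every sufficiently large finitely generated subfield of $k$.*

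*Proof.* Choose models of $X$ and $Y$ over a finitely generated subfield, and finite sets of generators of their skew fields. The images of these generators under $\phi^{\pm1}$ involve finitely many elements of $k$. Over any subfield that also contains these elements, $\phi$ and $\phi^{-1}$ restrict to mutually inverse maps. ∎

For a fixed integer $e\geq 1$ and a field $K$ of characteristic zero, put $\Gamma_K=\operatorname{Gal}(K(\zeta_e)/K)\subset(\mathbb Z/e)^\times$.

**Lemma 2.3.** *Let $k_0$ be finitely generated over $\mathbb Q$, and let $a\in\Gamma_{k_0}$. Then $k_0$ embeds in an ultraproduct $\Omega$ of finite fields with $\Gamma_\Omega=\langle a\rangle$.*

*Proof.* Write $k_0=\operatorname{Frac}\Lambda$, with $\Lambda$ normal and finitely generated over $\mathbb Z[1/e]$. By Chebotarev's theorem for schemes of finite type over $\mathbb Z$ [Se], the set $I$ of maximal ideals $\mathfrak m$ with $|\Lambda/\mathfrak m|\equiv a\pmod e$ is Zariski dense. Choose an ultrafilter on $I$ containing the trace of every nonempty open set, and let $\Omega$ be the ultraproduct of the fields $\Lambda/\mathfrak m$. Then $\Lambda\to\Omega$ is injective. The group $\Gamma_\Omega$ is generated by the ultraproduct of the Frobenius automorphisms, which sends $\zeta_e$ to $\zeta_e^a$. ∎

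We also use the standard *no-name lemma*: if $V$ is faithful and $V'$ is any representation, then $(V\oplus V')/G$ is birational to $V/G\times\mathbb A^{\dim V'}$. In particular, the quotients of any two faithful representations are stably birational.

## 3. A degree bound independent of $p$

Let $\kappa$ be a field of characteristic $p>0$. Let $W=A_n(\kappa)$, with standard generators $z_1,\dots,z_{2n}$, filtered by total degree. Its centre is the polynomial ring $Z=\kappa[t_1,\dots,t_{2n}]$, where $t_j=z_j^p$. The ordered monomials $z^\alpha$ with $0\le\alpha_j<p$ form a $Z$-basis of $W$.

Put $L=\operatorname{Frac}Z$ and $r=p^{2n}$. Then $W_L=L\otimes_ZW$ is a central division algebra of dimension $r$ over $L$. We write $\deg_t$ for total degree in the $t_j$.

**Proposition 3.1.** *Let $Q\supset W$ be a skew field in which $Z$ is central. Let $u\in Q$ be such that $u^p$ is central. Suppose that*
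$$\sum_{l=0}^{\nu}a_lu^l=0,$$
*where the $a_l\in W$ have degree at most $d$ and are not all zero. Then there is a nonzero $H\in Z[T]$ with*
$$H(u^p)=0,\qquad \deg_TH\le \nu,\qquad \deg_tH\le d .$$

*Proof.* Let $S$ be a central variable, and put $g=\sum a_lS^l\in W[S]$. Let $N\in Z[S]$ be the determinant of right multiplication by $g$ on the free $Z[S]$-module $W[S]$. It is nonzero because $W[S]$ is a domain.

Write $z^\alpha g=\sum_\beta c_{\alpha\beta}z^\beta$ with $c_{\alpha\beta}\in Z[S]$. Then
$$\deg_Sc_{\alpha\beta}\le \nu,\qquad p\deg_tc_{\alpha\beta}\le d+|\alpha|-|\beta| .$$
In each term of the determinant, the numbers $|\alpha|-|\beta|$ sum to zero. Therefore
$$\deg_SN\le r\nu,\qquad\deg_tN\le rd/p. \tag{1}$$

Make $Q$ an $L[S]$-module by letting $S$ act as right multiplication by $u$. The map $W_L[S]\to Q$ given by $aS^l\mapsto au^l$ is $L[S]$-linear and kills $W_L[S]g$. Let $M$ be its image.

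By the Smith normal form, $W_L[S]/W_L[S]g$ is finite-dimensional over $L$, and the characteristic polynomial of $S$ on it is $N$ up to a factor in $L^\times$. So the characteristic polynomial $\chi$ of $S$ on $M$ divides $N$ in $L[S]$.

Since $L[u]\subset M$, the element $u$ is algebraic over $L$. Let $h$ be its minimal polynomial. As $M$ is a right vector space over the field $L(u)$, the polynomial $\chi$ is a power of $h$.

Let $H$ be the minimal polynomial of $c=u^p$ over $L$, and let $\delta$ be its degree. The degree $[L(u):L(c)]$ is $p$ or $1$. Comparing degrees gives $H(S^p)=h(S)$ in the first case and $H(S^p)=h(S)^p$ in the second. So $H(S^p)$ is also a power of $h$.

Since $c$ is central in $Q$, multiplication is a ring homomorphism $W_L\otimes_LL(c)\to Q$. Its source is simple, so it is injective, and its image lies in $M$. Thus
$$\deg\chi=\dim_LM\ \ge\ r\delta=\deg_S H(S^p)^{r/p}.$$
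Both $\chi$ and $H(S^p)^{r/p}$ are powers of $h$. Hence $H(S^p)^{r/p}$ divides $\chi$, and so divides $N$.

Rescale $H$ to be a primitive polynomial in $Z[T]$. By Gauss's lemma, $H(S^p)^{r/p}$ divides $N$ in $Z[S]$. Now (1) gives $r\delta\le r\nu$ and $(r/p)\deg_tH\le rd/p$. ∎

For example, let $n=1$ and $u=\partial+\lambda x^{-1}$. Then $xu-(x\partial+\lambda)=0$, and $x^pu^p-(x^p\partial^p+\lambda^p-\lambda)=0$.

## 4. Proof of Theorems 1 and 2

Let $\phi:\mathcal F(Y)\to\mathcal F(X)$ be an isomorphism. By symmetry we may assume that $n'=\dim Y$ is at most $n=\dim X$.

In Steps 1–5, $\Omega=\prod_{\mathcal U}\kappa_i\supseteq k$ is an ultraproduct of finite fields. Statements involving $i$ are meant for $\mathcal U$-almost all $i$, and $p$ denotes the characteristic of $\kappa_i$.

### Step 1. Reduction modulo $p$ and $p^2$

Let $\tilde\kappa_i$ be the ring of Witt vectors of length two over $\kappa_i$. The map $\prod_{\mathcal U}\tilde\kappa_i\to\Omega$ is a surjection of $\mathbb Q$-algebras with square-zero kernel. Since $k$ is formally smooth over $\mathbb Q$, the inclusion $k\subset\Omega$ lifts to a homomorphism $k\to\prod_{\mathcal U}\tilde\kappa_i$. Fix such a lift.

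Write $k(X)=k(x_1,\dots,x_n)[y]/(m)$, where $m\in k[x][y]$ is monic in $y$ and absolutely irreducible. Let $\Delta$ be its discriminant, and put
$$O=k[x,y,\Delta^{-1}]/(m),\qquad A=\bigoplus_\alpha O\,\partial^\alpha .$$
The algebra $O$ is étale over $k[x]$. The algebra $A$ is a simple Noetherian domain with skew field of fractions $\mathcal F(X)$ [MR, Ch. 15].

The same construction makes sense over any commutative ring, with $A$ defined as an iterated Ore extension of $O$. It has a finite presentation on the generators $x_j,y,\Delta^{-1},\partial_j$, whose coefficients are universal integer polynomials in the coefficients of $m$.

Choose representatives for the coefficients of $m$ in $\prod_i\tilde\kappa_i$. We obtain flat $\tilde\kappa_i$-algebras $\tilde A_i$, with reductions $A_i\supset O_i$ over $\kappa_i$. By Łoś's theorem the reduction of $m$ is irreducible with nonzero discriminant. So $O_i$ and $A_i$ are Noetherian domains. Put
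$$Q_i=\operatorname{Frac}A_i,\qquad P_i=\operatorname{Frac}O_i[\xi_1,\dots,\xi_n].$$

We use the standard description of the centre [BMR, §§1–2]. The map
$$\theta_i:O_i[\xi]\to Z(A_i),\qquad f\mapsto f^p\ \ (f\in O_i),\qquad\xi_j\mapsto\partial_j^p,$$
is a ring isomorphism, and $A_i$ is free of rank $p^{2n}$ over $Z(A_i)$. A basis is given by the $x^\alpha\partial^\beta$ with all exponents less than $p$. So $\theta_i$ extends to an isomorphism $P_i\to Z(Q_i)$, and $[Q_i:Z(Q_i)]=p^{2n}$.

Let $\tilde Q_i$ be the localization of $\tilde A_i$ at its central elements that are nonzero modulo $p$. If $z\in\tilde A_i$ is central modulo $p$, then $[z^p,a]=pz^{p-1}[z,a]=0$ for all $a$, so $z^p$ is central. It follows that $\tilde Q_i/p\tilde Q_i=Q_i$. Hence every element of $\tilde Q_i$ that is nonzero modulo $p$ is a unit. The ring $\tilde Q_i$ is flat over $\mathbb Z/p^2$.

Since $A$ is simple, the natural map $A\to\prod_{\mathcal U}Q_i$ is injective. So the map $A\to\prod_{\mathcal U}\tilde Q_i$ sends nonzero elements to units. It therefore extends to a $k$-algebra homomorphism
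$$\mathcal F(X)\longrightarrow\prod\nolimits_{\mathcal U}\tilde Q_i. \tag{2}$$

Make the same constructions for $Y$, and denote the results by $B,\tilde B_i,B_i,P_i',\theta_i'$, with coordinates $x'_j,\partial'_j,\xi'_j$. Apply $\phi$ and then (2) to the generators of $B$, and choose representatives. There are finitely many defining relations, so we obtain $\tilde\kappa_i$-algebra homomorphisms
$$\tilde\phi_i:\tilde B_i\to\tilde Q_i,$$
with reductions $\phi_i:B_i\to Q_i$.

### Step 2. The centres are isomorphic

Each of the finitely many generators of $A$ has the form $\phi(b)^{-1}\phi(b')$ with $b,b'\in B$. By (2), the ring $\phi_i(B_i)$ therefore generates $Q_i$ as a skew field. Hence $\phi_i(Z(B_i))\subset Z(Q_i)$.

Let $C$ be the subfield generated by $\phi_i(Z(B_i))$. The ring $C\cdot\phi_i(B_i)$ is a domain of dimension at most $p^{2n'}$ over $C$. It is thus a skew field, and so equals $Q_i$. This gives
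$$p^{2n}\,[Z(Q_i):C]\le p^{2n'} .$$
Therefore $n'=n$ and $C=Z(Q_i)$.

The ring $Z(B_i)$ is an affine domain of dimension $2n$, and $C$ has transcendence degree $2n$. So $\phi_i$ is injective on $Z(B_i)$. We obtain a field isomorphism
$$\psi_i=\theta_i^{-1}\phi_i\theta_i':P_i'\longrightarrow P_i .$$
It is $\kappa_i$-linear, because $\theta_i$ and $\theta_i'$ both act on $\kappa_i$ by Frobenius.

### Step 3. The maps $\psi_i$ are Poisson

For $a,b\in Z(Q_i)$, choose lifts $\tilde a,\tilde b\in\tilde Q_i$. Define $\langle a,b\rangle\in Q_i$ by $[\tilde a,\tilde b]=p\langle a,b\rangle$. This makes sense by flatness, does not depend on the lifts, and is a derivation in each argument.

By Wilson's theorem,
$$[\partial_j^p,x_j^p]=\sum_{l=1}^p\binom pl^2\,l!\;x_j^{p-l}\partial_j^{p-l}\equiv p!\equiv-p\pmod{p^2}.$$
All other pairs among the $x_j^p$ and $\partial_l^p$ commute. Thus
$$\langle\theta_ia,\theta_ib\rangle=-\theta_i\{a,b\} \tag{3}$$
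whenever $a$ and $b$ are among the $x_j,\xi_j$. These elements form a separating transcendence basis of $P_i$ over the perfect field $\kappa_i$. Both sides of (3) are biderivations, so (3) holds on all of $P_i$.

The same formula holds for $Y$. Since $\tilde\phi_i$ preserves commutators, $\psi_i$ preserves Poisson brackets.

### Step 4. Recognizing elements of bounded degree

Put $P=\mathcal P(X_\Omega)=\Omega(x,\xi)[y]/(m)$. It is a Poisson subfield of ${}^*P=\prod_{\mathcal U}P_i$. We need the following known fact (compare [DS]).

**Claim.** *$P$ is algebraically closed in ${}^*P$.*

First consider $P_0=\Omega(x,\xi)$ inside ${}^*P_0=\prod_{\mathcal U}\kappa_i(x,\xi)$. Suppose a nonzero element $(f_i/g_i)$, written in lowest terms, is a root of $\sum_{l=0}^sc_lT^l$, where $c_l\in\Omega[x,\xi]$ and $c_0c_s\ne0$. Then $f_i$ divides the $i$-th component of $c_0$, and $g_i$ divides that of $c_s$. So $f_i$ and $g_i$ have bounded degree, and $(f_i/g_i)\in P_0$.

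As the characteristic is zero, ${}^*P_0/P_0$ is a regular extension. Regularity is preserved by base change, so
$${}^*P={}^*P_0[y]/(m)={}^*P_0\otimes_{P_0}P$$
is regular over $P$. This proves the claim.

The claim applies equally to $P'=\mathcal P(Y_\Omega)\subset{}^*P'=\prod_{\mathcal U}P'_i$.

### Step 5. Return to characteristic zero

The $\psi_i$ define an $\Omega$-linear Poisson isomorphism $\psi:{}^*P'\to{}^*P$. We show that $\psi(P')=P$.

Let $w$ be one of the $x_j'$ or $\xi_j'$, and let $\hat w\in B$ be the corresponding element $x_j'$ or $\partial_j'$. By Lemma 2.1(2), the element $u=\phi(\hat w)$ satisfies a nontrivial relation $\sum_{l=0}^\nu a_lu^l=0$ with $a_l\in A_n(k)$. Let $d$ bound the degrees of the $a_l$.

By (2), the element $u_i=\phi_i(\hat w)$ satisfies a nontrivial relation over $A_n(\kappa_i)$ with the same $d$ and $\nu$. Moreover
$$u_i^p=\phi_i\theta_i'(w)=\theta_i\psi_i(w)$$
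is central in $Q_i$. Apply Proposition 3.1, and then apply $\theta_i^{-1}$ to the resulting equation. We find that $\psi_i(w)$ is a root of a nonzero polynomial in $\kappa_i[x,\xi][T]$ of total degree at most $d+\nu$.

This bound does not depend on $i$, so $\psi(w)$ is algebraic over $\Omega(x,\xi)$. The elements $w$ form a transcendence basis of $P'$. Hence every element of $\psi(P')$ is algebraic over $P$, and Step 4 gives $\psi(P')\subset P$.

Both fields have transcendence degree $2n$ over $\Omega$, so $P$ is algebraic over $\psi(P')$. By Step 4 for $Y$, the field $\psi(P')$ is algebraically closed in $\psi({}^*P')={}^*P$. Therefore $\psi(P')=P$. This proves Theorem 2 for ultraproducts of finite fields.

### Step 6. Algebraically closed fields

Now let $k$ be arbitrary. By Lemma 2.2, $\phi$ descends to models $X_0,Y_0$ over a finitely generated subfield $k_0$. We may take these models smooth. By Lemma 2.3 with $e=1$, the field $k_0$ embeds in an ultraproduct $\Omega_0$ of finite fields. Steps 1–5 give $\dim X=\dim Y$ and a birational symplectomorphism between $T^*X_0$ and $T^*Y_0$ over $\Omega_0$.

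This map spreads out over a finitely generated $k_0$-subalgebra $\Lambda\subset\Omega_0$. That is, it comes from a $\Lambda$-isomorphism between dense open subsets of $(T^*X_0)_\Lambda$ and $(T^*Y_0)_\Lambda$ preserving the relative symplectic forms. Its fibre over a general $\bar k_0$-point of $\operatorname{Spec}\Lambda$ is a birational symplectomorphism over $\bar k_0$. It extends to any algebraically closed $\Omega\supseteq k$.

Finally, $T^*X$ is birational to $X\times\mathbb A^n$, and likewise for $Y$. Theorem 2 is proved. ∎

### Proof of Theorem 1

The first arrow follows from Lemma 2.1(3).

Assume NNP$(V)$. By Lemma 2.1(3), Theorem 2 applies to $V/G$ and $\mathbb A^n$, and gives PNP over $\bar k$. The representation $V$ is defined over $\overline{\mathbb Q}$. Specializing as in Step 6 gives PNP over $\overline{\mathbb Q}$, and hence over $k$.

PNP$(V)$ implies that $(V\oplus V^*)/G$ is rational. By the no-name lemma this variety is birational to $V/G\times\mathbb A^n=(V\oplus k^n)/G$. This proves the third arrow.

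The first arrow gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial. The other two arrows and the no-name lemma give (3)$\Rightarrow$(1). ∎

## 5. Proof of Theorem 3

Let $E$ be a skew field with $k$ in its centre. Let $v:E^\times\to\mathbb Z$ be a surjective valuation, trivial on $k$, whose associated graded ring is commutative. That ring is then $\kappa[\tau^{\pm1}]$, where $\kappa$ is the residue field and $\tau$ is the initial form of a uniformizer $\pi$.

For a nonzero vector $\mathbf a\in E^{N+1}$, let $v(\mathbf a)$ be the least valuation of its entries. Let $\bar{\mathbf a}\in\kappa^{N+1}$ be the residue of $\mathbf a\pi^{-v(\mathbf a)}$. The point $[\bar{\mathbf a}]\in\mathbb P^N(\kappa)$ does not change when $\mathbf a$ is multiplied on the right by an element of $E^\times$.

Let $s$ be a central variable, and put $E(s)=\operatorname{Frac}E[s]$.

**Lemma 5.1.** *Let $X\subset\mathbb P^N_k$ be a closed subvariety. Let*
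$$(f_0,\dots,f_N)=\sum_{i=0}^d\mathbf a_is^i\in E[s]^{N+1},$$
*with $f_0,\mathbf a_0,\mathbf a_d$ nonzero. Suppose that the elements $u_j=f_jf_0^{-1}\in E(s)$ commute and satisfy all homogeneous equations of $X$. Then $[\bar{\mathbf a}_0]$ and $[\bar{\mathbf a}_d]$ lie in $X(\kappa)$ and are $R$-equivalent.*

*Proof.* For $r\in\mathbb Q$, put $v_r(\sum b_is^i)=\min_i(v(b_i)+ri)$. The associated graded ring of $E[s]$ is the commutative domain $\kappa[\tau^{\pm1},s]$. So $v_r$ is a valuation, and it extends to $E(s)$.

Taking initial forms extends to a homomorphism $\operatorname{in}_r:E(s)^\times\to\kappa(\tau,s)^\times$. If a finite sum in $E(s)$ vanishes, then the initial forms of its terms of least valuation sum to zero. This follows from the case of $E[s]$ by taking a common denominator.

Let $\mu=\min_jv_r(f_j)$. Put $g_j=\operatorname{in}_r(f_j)$ if $v_r(f_j)=\mu$, and $g_j=0$ otherwise.

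Let $h$ be a homogeneous equation of $X$ of degree $b$. Each monomial of $h(u_0,\dots,u_N)$ has valuation at least $b(\mu-v_r(f_0))$. Equality holds exactly when the monomial involves only indices $j$ with $g_j\ne0$. Taking the part of the equation $h(u)=0$ of that valuation gives
$$h(g_0,\dots,g_N)\operatorname{in}_r(f_0)^{-b}=0 .$$
So $(g_0,\dots,g_N)$ satisfies the equations of $X$.

Let $I_r$ be the set of indices $i$ with $\mathbf a_i\neq0$ for which $v(\mathbf a_i)+ri$ is minimal. Then
$$(g_0,\dots,g_N)=\sum_{i\in I_r}\bar{\mathbf a}_i\,\tau^{v(\mathbf a_i)}s^i .$$
Setting $\tau=1$ gives a rational map from $\mathbb P^1_\kappa$ to $X_\kappa$, which extends to a morphism. Its values at $0$ and $\infty$ are $[\bar{\mathbf a}_{\min I_r}]$ and $[\bar{\mathbf a}_{\max I_r}]$.

If $d=0$ we are done. Otherwise, let $-r$ run through the slopes of the lower convex hull of the points $(i,v(\mathbf a_i))$. The resulting morphisms form a chain joining $[\bar{\mathbf a}_0]$ to $[\bar{\mathbf a}_d]$. ∎

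When $E$ is commutative, Lemma 5.1 gives the known fact that the reduction map $X(E)\to X(\kappa)$ preserves $R$-equivalence.

*Proof of Theorem 3.* Let $E=\mathcal F(X)$, and let $v$ be minus the order of a differential operator, extended to fractions. The associated graded ring is commutative, with residue field
$$\kappa=k(X)(\xi_2/\xi_1,\dots,\xi_n/\xi_1).$$
Let $\eta\in X(\kappa)$ be the point given by the inclusion $k(X)\subset\kappa$. Embed $X$ in $\mathbb P^N$ so that $\eta=(w_0:\dots:w_N)$, with $w_0=1$ and $w_j\in k(X)$.

By hypothesis, $E$ is the skew field of fractions of a subalgebra $W\cong A_n(k)$. Let $z_1,\dots,z_{2n}$ be its standard generators. We assume no compatibility between $v$ and the $z_l$.

Choose a common right denominator, so that $w_j=q_jq_0^{-1}$ with $q_j\in W$. Write each $q_j$ as a combination of ordered monomials in the $z_l$, and let $d$ be the largest total degree that occurs. Since $k$ is infinite, there is $c\in k^{2n}$ at which the degree $d$ parts of the $q_j$ do not all vanish.

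The substitution $z_l\mapsto z_l+c_ls$ preserves the Weyl relations. It defines an injective $k$-algebra homomorphism $W\to E[s]$, which extends to $\rho:E\to E(s)$. Put $f_j=\rho(q_j)$. The elements $f_jf_0^{-1}=\rho(w_j)$ commute and satisfy the equations of $X$.

The constant coefficient of $(f_0,\dots,f_N)$ is $\mathbf a_0=(w_0,\dots,w_N)q_0$, so $[\bar{\mathbf a}_0]=\eta$. The coefficient $\mathbf a_d$ consists of the degree $d$ parts of the $q_j$ evaluated at $c$. It is a nonzero vector in $k^{N+1}$. By Lemma 5.1, the point $x_0=[\mathbf a_d]$ lies in $X(k)$ and is $R$-equivalent to $\eta$ over $\kappa$.

Now let $K\supseteq k$ and $x\in X(K)$. The function field of $X_K\times\mathbb A^{n-1}$ contains $\kappa$, so $\eta$ and $x_0$ are $R$-equivalent over it. A regular system of parameters at the smooth $K$-point $(x,0)$ defines a chain of $2n-1$ discrete valuations trivial on $K$. Each lives on the residue field of the preceding one, and the last residue field is $K$.

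The successive reductions send $\eta$ to $x$, fix $x_0$, and preserve $R$-equivalence. So $x$ is $R$-equivalent to $x_0$ over $K$. The assertion about $V/G$ follows from Lemma 2.1(3). ∎

## 6. Abelian groups

Let $G$ be abelian of exponent $e$, with character group $\hat G$. For a field $K$ of characteristic zero, $K(G)$ is the function field of the torus $T=K[G]^\times/G$, where $K[G]^\times$ is viewed as an algebraic group. This torus is split by $K(\zeta_e)$, and its character lattice is $\ker(\mathbb Z[\hat G]\to\hat G)$.

We use four classical results.

**(F1)** A torus with character lattice $M$, split by a Galois extension with group $\Gamma$, is stably rational if and only if there is an exact sequence $0\to M\to M_1\to M_2\to0$ with $M_1,M_2$ permutation $\Gamma$-lattices [Vo; Le, §1]. So stable rationality of $K(G)$ depends only on $G$ and the subgroup $\Gamma_K\subset(\mathbb Z/e)^\times$.

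**(F2)** If $K(G)$ is stably rational, then it is rational [Le, §5].

**(F3)** $K(G)$ is retract rational if and only if $K(\zeta_{e_2})/K$ is cyclic, where $e_2$ is the largest power of $2$ dividing $e$ [Sa, Theorem 4.12].

**(F4)** Every torus $T$ has a flasque resolution $1\to S\to T'\to T\to1$, with $T'$ a quasi-trivial, hence rational, torus. The $S$-torsor $T'\to T$ extends to any smooth compactification $X$ of $T$. For every extension field $K$, the resulting map $X(K)\to H^1(K,S)$ is constant on $R$-equivalence classes [CS1, CS2].

**Proposition 6.1.** *Let $k$ be any field of characteristic zero. If NNP holds for a faithful representation $V$ of $G$, then $k(\zeta_{e_2})/k$ is cyclic.*

*Proof.* By the no-name lemma, $V/G\times\mathbb A^{|G|}$ is birational to the torus $T_1=T\times\mathbb G_m^n$. The skew field $\mathcal F(V/G\times\mathbb A^{|G|})$ is the skew field of fractions of $\mathcal F(V/G)\otimes_kA_{|G|}(k)$. So NNP$(V)$ gives $\mathcal F(T_1)\cong F_{n+|G|}(k)$.

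Let $X$ be a smooth projective compactification of $T_1$. By Theorem 3, the generic point and the identity element are $R$-equivalent in $X(k(T_1))$.

Apply (F4) to $T_1$. The torsor $T'\to T_1$ is trivial at the identity, and hence at the generic point. So $T_1\times S$ is birational to the rational variety $T'$. Thus $T$ is a birational direct factor of a rational variety, and $k(G)$ is retract rational. Now apply (F3). ∎

*Proof of Theorem 4.* By Lemma 2.2, the representation and the isomorphism $F_n^G\cong F_n$ are defined over a finitely generated subfield $k_0\subset k$. Note that $\Gamma_k\subset\Gamma_{k_0}$. Lemma 2.3, Theorem 2 over $k_0$, and the no-name lemma give the following.

> $(*)$ For every cyclic subgroup $C\subset\Gamma_k$, there is a field $\Omega$ of characteristic zero such that $\Gamma_\Omega=C$ and $\Omega(G)$ is stably rational over $\Omega$.

In case (a), take $C=\Gamma_k$. By (F1), $k(G)$ is stably rational.

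In case (b), write $\Gamma_k=\prod_\ell\Gamma_\ell$ with $\Gamma_\ell\subset(\mathbb Z/e_\ell)^\times$. Each $\Gamma_\ell$ is cyclic. This is automatic for odd $\ell$, and is Proposition 6.1 for $\ell=2$.

Fix $\ell$, and write $G=G_\ell\times G'$ with $G_\ell$ the Sylow $\ell$-subgroup. Apply $(*)$ to the factor $C=\Gamma_\ell$. Then $\Omega$ contains the $(e/e_\ell)$-th roots of unity. So $\Omega(G')$ is the function field of a split torus, and is rational. The no-name lemma, applied to the faithful representation $\Omega[G_\ell]\oplus\Omega[G']$, now shows that $\Omega(G_\ell)$ is stably rational. By (F1) for the group $G_\ell$, the field $k(G_\ell)$ is stably rational.

This holds for every $\ell$. The quotient of the faithful representation $\bigoplus_\ell k[G_\ell]$ is therefore stably rational, and so is $k(G)$.

In both cases (F2) shows that $k(G)$ is rational. The reverse implication for the regular representation is CNP $\Rightarrow$ NNP. ∎

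*Proof of Corollary 5.* (1) By Theorem 4, the isomorphism exists if and only if $\mathbb Q(C_m)$ is rational. Plans [Pl, Corollary 1.2], building on work of Lenstra, proved that this happens exactly for the stated $m$.

(2) The generic fibre of $V/G\dashrightarrow\mathbb P(V)/G$ is a torsor under $\mathbb G_m/(G\cap\mathbb G_m)\cong\mathbb G_m$. By Hilbert's Theorem 90, $V/G$ is birational to $\mathbb P(V)/G\times\mathbb A^1$. The quotient $\mathbb P(V)/G$ is a point for $n=1$. It is $k$-rational for $n=2$ by Lüroth's theorem, and for $n=3$ by Trepalin's theorem [Tr]. So NNP holds for $n\le3$ by [FS].

For $n\ge4$, let $C_8$ act on $\mathbb Q(\zeta_8)\oplus\mathbb Q^{n-4}$, with a generator multiplying the first summand by $\zeta_8$ and fixing the second. This is a faithful $n$-dimensional representation over $\mathbb Q$. The extension $\mathbb Q(\zeta_8)/\mathbb Q$ is not cyclic, so NNP fails by Proposition 6.1. ∎

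The last example shows why Theorem 3 is needed in addition to reduction modulo $p$: by Lenstra's criterion [Le], $\mathbb F_p(C_8)$ is rational for every prime $p$.
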